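\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[Transversality for expanding rational semigroups]{A short proof of the transversality theorem for expanding rational semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Sumi and Urba\'nski on transversal families of expanding rational semigroups. For almost every parameter, the Hausdorff dimension of the Julia set is the smaller of $2$ and the Bowen parameter, and the Julia set has positive area if the Bowen parameter exceeds $2$. Both statements, together with the bound on the dimension of the exceptional parameters, follow from one recursive inequality for the average mass of a disc. The inequality involves a single application of a single generator. It replaces the decomposition of pairs of orbits by separation time and all distortion estimates for iterates.
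\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (2020). Primary 37F35; Secondary 28A80.

\section{Introduction}

By a {\bf rational semigroup} we mean a non-empty collection of non-constant rational self-maps of the Riemann sphere $\oc$ that is closed under composition. The dynamical study of these objects goes back to Hinkkanen and Martin \cite{HM} and to Zhou and Ren \cite{ZR}. The Julia set $J(G)$ of such a semigroup $G$ consists of the points near which $G$ fails to be normal. When $G=\langle f_1,\dots,f_m\rangle$ is finitely generated, this set is {\bf backward self-similar} (see \cite{S1}):
\[
J(G)=f_1^{-1}(J(G))\cup\dots\cup f_m^{-1}(J(G)).
\]
It thus resembles the attractor of an iterated function system (IFS), although the generators need not be injective.

For expanding $G$, Sumi \cite{S2} proved that the Hausdorff dimension $\HD(J(G))$ is at most the zero of the pressure function, called the Bowen parameter, with equality under the open set condition. When the pieces $f_j^{-1}(J(G))$ overlap, equality can fail. For IFSs, overlaps are classically handled by the transversality method of Pollicott and Simon \cite{PS}, developed further in \cite{PeS,So,SSU}; see also the book \cite{BSS}. Sumi and Urba\'nski \cite{SU} brought this method to rational semigroups. The purpose of this paper is to give a simpler proof of their main theorem, under the same hypotheses.

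Let $U\subset\R^d$ be a non-empty bounded open set, and let $\{f_\la\}_{\la\in U}$ be a continuous family of $m$-tuples of rational maps generating expanding semigroups $G_\la$. Write $s(\la)$ for the Bowen parameter of $f_\la$. The precise setting and the two transversality conditions, all taken from \cite{SU}, are recalled at the start of section~\ref{Results}.

\begin{thm}[Theorem~\ref{t:main}]\label{t:i1}
Under the transversality condition, the following statements hold.
\begin{itemize}
\item[(1)] For Lebesgue almost every $\la\in U$ we have $\HD(J(G_\la))=\min\{s(\la),2\}$.
\item[(2)] For Lebesgue almost every $\la\in U$ with $s(\la)>2$, the set $J(G_\la)$ has positive area.
\item[(3)] If $s(\la_0)>2$, then for Lebesgue almost every $\la$ in a neighborhood of $\la_0$, the conformal measure of $f_{\la_0}$, transported to $J(G_\la)$, has a square integrable density.
\end{itemize}
\end{thm}

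Parts (1) and (2) are \cite[Theorem 1.1]{SU}, and part (3) is \cite[Lemma 3.11]{SU}. In \cite[Theorem 3.12(2)]{SU} the assertion about densities is worded without the restriction to a neighborhood of $\la_0$. Example~\ref{ex} shows that this restriction cannot be dropped. Our argument also yields \cite[Theorem 1.2]{SU}.

\begin{thm}[Theorem~\ref{t:exc}]\label{t:i2}
Assume the strong transversality condition. Let $S\subset U$ be non-empty, let $\xi\ge0$, and put $\tau=\min\{\xi,\sup_S s\}$. Then
\[
\HD\bigl(\{\la\in S:\HD(J(G_\la))<\min\{\xi,s(\la)\}\}\bigr)\le\max\{\tau+d-2,0\}.
\]
\end{thm}

The idea of the proof is as follows. Let $M(x,r)$ be the mass of the disc of radius $r$ about the point of $J(G_\la)$ coded by $x$, averaged over $\la$ near $\la_0$. The center belongs to one of the pieces $f_{\la,j}^{-1}(J(G_\la))$. By transversality, the other pieces contribute $O(r^2)$ to the average. The contribution of the $j$-th piece is bounded by the mass of another disc, obtained by applying $f_{\la,j}$ once. So, for $t\le2$,
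\begin{equation}\label{e:idea}
M(x,r)\le Kr^t+\Bigl(\frac{\kappa}{a(x)}\Bigr)^{s(\la_0)}M\bigl(Tx,\kappa a(x)r\bigr),
\end{equation}
where $T$ is the underlying dynamical system, $a$ is the norm of its derivative, and $\kappa>1$ is as close to $1$ as we wish. If $t<s(\la_0)$, iteration gives $M(x,r)=O(r^t)$. Both theorems are read off from this bound.

Several ingredients have predecessors. Tsujii \cite{T} used a recursion between scales, with the cross terms controlled by transversality, to study solenoidal attractors. B\'ar\'any and Persson \cite{BP} adapted his method to random IFSs. Their recursions concern $L^2$ norms for a fixed system. Ours is pointwise in the center and averaged over the parameter, which lets it use the hypothesis of \cite{SU} exactly as stated. One-step comparisons of discs like Lemma~\ref{l:step} occur in the work on exact dimensionality of Feng and Hu \cite{FH} and, for rational semigroups, of Nakajima \cite{N}. Averaging energies and correlations over a parameter goes back to Kaufman \cite{K} and to Peres and Solomyak \cite{PeS}. No result of \cite{SU} is used in our proofs.

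Section~\ref{Preliminaries} fixes notation and states the results we quote. The theorems are proved in section~\ref{Results}. Section~\ref{Examples} contains a corollary and the example mentioned above, and section~\ref{Remarks} compares the argument with earlier ones.

\section{Preliminaries}\label{Preliminaries}

We identify $\oc$ with the unit sphere. Its geodesic distance is $\rho$, its area measure is $\Leb_2$, and $D(z,r)$ is the closed disc with center $z$ and radius $r$. The norm $\|g'(z)\|$ of a derivative refers to the spherical metric. Rational maps carry the topology of uniform convergence on $\oc$. By the Weierstrass convergence theorem, $\|g'(z)\|$ is jointly continuous in $(g,z)$.

\begin{dfn}
Let $f=(f_1,\dots,f_m)$ be a tuple of non-constant rational maps generating $G$, and let $\sigma$ be the shift on $\Sigma_m=\{1,\dots,m\}^{\mathbb N}$. The {\bf skew product} of $f$ is the self-map
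\[
\tilde f(\om,z)=(\sigma\om,f_{\om_1}(z))
\]
of $\Sigma_m\times\oc$. We put $\|(\tilde f^n)'(\om,z)\|=\|(f_{\om_n}\circ\dots\circ f_{\om_1})'(z)\|$. The set $J(\tilde f)$ is the closure of the set of pairs $(\om,z)$ for which the sequence $(f_{\om_n}\circ\dots\circ f_{\om_1})_{n\geq1}$ is not normal in any neighborhood of $z$.
\end{dfn}

The compact set $J(\tilde f)$ is $\tilde f$-invariant, and its projection to $\oc$ is $J(G)$ \cite[Proposition 3.2]{S1}.

\begin{dfn}
We call $G$ {\bf expanding}, and write $f\in\Exp(m)$, if $J(G)\ne\emptyset$ and there are $c\in(0,1]$ and $\eta>1$ such that
\begin{equation}\label{e:exp}
\|(\tilde f^n)'(x)\|\ge c\eta^n\qquad(x\in J(\tilde f),\ n\ge0).
\end{equation}
The {\bf Bowen parameter} $\delta(f)\ge0$ is then the unique $t$ for which the potential $-t\log\|\tilde f'\|$ has topological pressure zero on $J(\tilde f)$.
\end{dfn}

We quote two facts about a single semigroup, both of which are also inputs to \cite{SU}.

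\begin{thm}[Sumi {\cite[Theorem 1.1 and Lemma 3.10]{S2}}]\label{t:sumi}
Let $f\in\Exp(m)$ generate $G$.
\begin{itemize}
\item[(a)] $\HD(J(G))\le\delta(f)$.
\item[(b)] There is a unique Borel probability measure $\mu$ on $J(\tilde f)$, called the {\bf conformal measure}, such that $\mu(\tilde f(A))=\int_A\|\tilde f'\|^{\delta(f)}\,d\mu$ for every Borel set $A\subset J(\tilde f)$ on which $\tilde f$ is injective.
\end{itemize}
\end{thm}

For Theorem~\ref{t:i2} only, we also need {\bf Frostman's lemma} \cite[Theorem 8.8]{Ma}: if $N\subset\R^d$ is Borel and $0<u<\HD(N)$, then $N$ carries a non-zero finite Borel measure that gives mass at most $r^u$ to every ball of radius $r$.

For a Borel probability measure $\nu$ on $\oc$ and $r,u>0$, set
\[
Q_\nu(r)=\int\nu(D(z,r))\,d\nu(z),\qquad
I_u(\nu)=\iint\frac{d\nu(z)\,d\nu(w)}{\rho(z,w)^u}=u\int_0^\infty\frac{Q_\nu(r)}{r^{u+1}}\,dr .
\]
The last equality is Tonelli's theorem. The next lemma is standard (compare \cite[Theorem 4.27]{MP} and \cite{T}); we include its proof.

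\begin{lem}\label{l:std}
Let $\nu$ be a Borel probability measure on a compact set $J\subset\oc$.
\begin{itemize}
\item[(a)] If $I_u(\nu)<\infty$, then $\HD(J)\ge u$.
\item[(b)] If $\liminf_{r\to0}r^{-2}Q_\nu(r)<\infty$, then $\nu$ has a density in $L^2(\Leb_2)$. In particular $\Leb_2(J)>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Cover $J$ by countably many disjoint Borel sets $E_i$, and discard those of $\nu$-measure zero. The others have positive diameter, because $I_u(\nu)<\infty$. By the Cauchy--Schwarz inequality,
\[
1=\Bigl(\sum_i\nu(E_i)\Bigr)^2\le\sum_i\frac{\nu(E_i)^2}{(\diam E_i)^u}\sum_i(\diam E_i)^u\le I_u(\nu)\sum_i(\diam E_i)^u .
\]
So $J$ has positive $u$-dimensional Hausdorff measure.

(b) For $r\le1$, all discs of radius $r$ have the same area $\alpha_r\ge r^2$. Put $\varphi_r(z)=\nu(D(z,r))/\alpha_r$. Then
\[
\|\varphi_r\|_2^2=\alpha_r^{-2}\iint\Leb_2\bigl(D(z,r)\cap D(w,r)\bigr)\,d\nu(z)\,d\nu(w)\le r^{-2}Q_\nu(2r).
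\]
Hence some sequence $\varphi_{r_k}$ with $r_k\to0$ converges weakly in $L^2$. Its limit is a density for $\nu$, since $\int g\varphi_r\,d\Leb_2\to\int g\,d\nu$ for every continuous $g$.
\end{proof}

\section{Proofs and Results}\label{Results}

Throughout this section we work in the setting of \cite{SU}.

\medskip
\noindent{\bf Setting $(*)$.} The set $U\subset\R^d$ is non-empty, bounded and open, and $\la\mapsto f_\la=(f_{\la,1},\dots,f_{\la,m})$ is a continuous map from $U$ to $\Exp(m)$. The tuple $f_\la$ generates $G_\la$, and $s(\la)=\delta(f_\la)$. A base point $\la_0\in U$ is given, and we write
\[
X=J(\tilde f_{\la_0}),\qquad T=\tilde f_{\la_0}|_X .
\]
For each $\la\in U$ there is a homeomorphism $h_\la:X\to J(\tilde f_\la)$ of the form $h_\la(\om,z)=(\om,p_\la(\om,z))$ with $h_\la\circ T=\tilde f_\la\circ h_\la$. The map $h_{\la_0}$ is the identity, and $(\la,x)\mapsto p_\la(x)$ is continuous on $U\times X$.

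\medskip
Let $X_j=\{(\om,z)\in X:\om_1=j\}$. Then
\begin{equation}\label{e:conj}
p_\la(X)=J(G_\la),\qquad p_\la\circ T=f_{\la,j}\circ p_\la\ \text{ on }X_j .
\end{equation}
Put $s_0=s(\la_0)$ and $a(x)=\|\tilde f_{\la_0}'(x)\|$, and let $c,\eta$ be the constants in \eqref{e:exp} for $f_{\la_0}$. Let $\mu$ be the conformal measure of $f_{\la_0}$. Its transport to $J(G_\la)$ is the probability measure $\nu_\la=(p_\la)_*\mu$.

\begin{dfn}\label{d:tc}
Consider the sets
\[
Z(x,y,r)=\{\la\in U:\rho(p_\la x,p_\la y)\le r\},\qquad x\in X_i,\ y\in X_j,\ i\ne j .
\]
The {\bf transversality condition} asks that $\Leb_d(Z(x,y,r))\le Kr^2$. The {\bf strong transversality condition} asks that $Z(x,y,r)$ can be covered by at most $Kr^{2-d}$ balls of radius $r$. In both cases the constant $K$ must work for all such $x,y$ and all $0<r<\diam\oc$.

For $t>0$, we call a finite Borel measure $\theta$ on $U$ {\bf $t$-transversal} if there is a constant $K$ such that, for all such $x,y$ and all $r>0$,
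\begin{equation}\label{e:tt}
\theta(Z(x,y,r))\le Kr^t .
\end{equation}
Since $\theta$ is finite, it suffices to check this for $r\le1$.
\end{dfn}

\begin{rem}\label{r:base}
Any $\la_1\in U$ can serve as the base point, with conjugacies $h_\la\circ h_{\la_1}^{-1}$. Since $h_{\la_1}$ preserves the coordinate $\om$, this only relabels the sets $Z(x,y,r)$. The notions in Definition~\ref{d:tc} are therefore unchanged.
\end{rem}

The following lemma contains all the geometry that we need.

\begin{lem}\label{l:step}
For each $\kappa>1$ there are $v>0$ and an open neighborhood $B\subset U$ of $\la_0$ such that, for all $\la\in B$, all $j$, all $x\in X_j$ and all $0<r\le v$,
\[
\mu\bigl(\{y\in X_j:p_\la y\in D(p_\la x,r)\}\bigr)\le\Bigl(\frac\kappa{a(x)}\Bigr)^{s_0}\nu_\la\bigl(D(p_\la Tx,\kappa a(x)r)\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{e:exp}, $a$ is bounded away from $0$ on the compact set $X$. Compactness and continuity therefore let us choose $v$, and then $B$, so that for all $\la\in B$, all $j$ and all $x=(\om,z)\in X_j$:
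\begin{itemize}
\item[(i)] $f_{\la_0,j}$ is injective on $D(z,3v)$;
\item[(ii)] $a(x)/\kappa\le\|f_{\la,j}'\|\le\kappa a(x)$ on $D(z,3v)$;
\item[(iii)] $\rho(p_\la x,z)\le v$.
\end{itemize}
Let $A$ be the compact set measured on the left-hand side. If $y=(\om',z')\in A$, then (iii), applied to $x$ and to $y$, gives $z'\in D(z,3v)$. So $T$ is injective on $A$ by (i), and $a\ge a(x)/\kappa$ on $A$ by (ii). Conformality yields
\[
\mu(A)\le(\kappa/a(x))^{s_0}\mu(T(A)).
\]
For $y\in A$, a shortest arc from $p_\la x$ to $p_\la y$ lies in $D(z,2v)$. Applying $f_{\la,j}$ to this arc and using (ii) and \eqref{e:conj}, we get $\rho(p_\la Tx,p_\la Ty)\le\kappa a(x)r$. Hence $\mu(T(A))\le\nu_\la(D(p_\la Tx,\kappa a(x)r))$.
\end{proof}

We now average over the parameter and iterate.

\begin{prop}\label{p:key}
Let $0<t<s_0$. There is an open neighborhood $B\subset U$ of $\la_0$ such that every $t$-transversal measure $\theta$ admits a constant $L$ with
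\[
M(x,r):=\int_B\nu_\la(D(p_\la x,r))\,d\theta(\la)\le Lr^t\qquad(x\in X,\ r>0).
\]
\end{prop}

\begin{proof}
Choose $\kappa\in(1,\eta)$ such that $q:=\kappa^{s_0+t}\eta^{t-s_0}<1$, and take $v$ and $B$ from Lemma~\ref{l:step}. Given $\theta$, enlarge the constant in \eqref{e:tt} so that $\theta(U)\le Kv^t$. We claim that for all $x\in X$ and $r>0$,
\begin{equation}\label{e:rec}
M(x,r)\le Kr^t+(\kappa/a(x))^{s_0}M(Tx,\kappa a(x)r).
\end{equation}
If $r>v$, this holds because $M\le\theta(U)$. Suppose that $r\le v$ and $x\in X_j$. The quantity $M(x,r)$ is the $\theta\otimes\mu$-measure of
\[
\{(\la,y)\in B\times X:\rho(p_\la x,p_\la y)\le r\}.
\]
The part with $y\notin X_j$ has measure at most $Kr^t$: integrate first in $\la$ and use \eqref{e:tt}. The part with $y\in X_j$ has measure at most the last term of \eqref{e:rec}: integrate first in $y$ and use Lemma~\ref{l:step}. This proves the claim.

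Put $a_k=a(x)a(Tx)\cdots a(T^{k-1}x)$ and $a_0=1$, so that $a_k\ge c\eta^k$ by \eqref{e:exp}. Applying \eqref{e:rec} $n$ times, we obtain
\begin{align*}
M(x,r)&\le\sum_{k=0}^{n-1}\Bigl(\frac{\kappa^k}{a_k}\Bigr)^{s_0}K(\kappa^ka_kr)^t+\Bigl(\frac{\kappa^n}{a_n}\Bigr)^{s_0}\theta(U)\\
&\le\frac{Kc^{t-s_0}}{1-q}\,r^t+c^{-s_0}\Bigl(\frac\kappa\eta\Bigr)^{ns_0}\theta(U).
\end{align*}
The last term tends to $0$ as $n\to\infty$.
\end{proof}

\begin{lem}\label{l:loc}
Let $t$ and $B$ be as in Proposition~\ref{p:key}. There is a Borel set $N\subset B$, null for every $t$-transversal measure, such that $\HD(J(G_\la))\ge t$ for all $\la\in B\setminus N$. If $t=2$, then for these $\la$ the measure $\nu_\la$ has an $L^2$ density and $\Leb_2(J(G_\la))>0$.
\end{lem}

\begin{proof}
The function $(\la,r)\mapsto Q_{\nu_\la}(r)=(\mu\otimes\mu)(\{(x,y):\rho(p_\la x,p_\la y)\le r\})$ is Borel. So the set $N$ of all $\la\in B$ for which
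\[
I_u(\nu_\la)=\infty\ \text{ for some rational }u\in(0,t),\quad\text{or}\quad\liminf_{k\to\infty}k^tQ_{\nu_\la}(1/k)=\infty,
\]
is Borel. Outside $N$ the conclusions follow from Lemma~\ref{l:std}.

Let $\theta$ be $t$-transversal. Integrating Proposition~\ref{p:key} against $d\mu(x)$ gives
\[
\int_BQ_{\nu_\la}(r)\,d\theta(\la)\le\min\{Lr^t,\theta(U)\}.
\]
By Tonelli's theorem, $I_u(\nu_\la)$ is $\theta$-integrable on $B$ for $0<u<t$. By Fatou's lemma, so is the lower limit above. Thus $\theta(N)=0$.
\end{proof}

\begin{cor}\label{c:glob}
For each $t>0$ there is a Borel set $N_t\subset U$, null for every $t$-transversal measure, with the following property. If $s(\la)>t$ and $\la\notin N_t$, then $\HD(J(G_\la))\ge t$, and also $\Leb_2(J(G_\la))>0$ in the case $t=2$.
\end{cor}

\begin{proof}
By Remark~\ref{r:base}, Lemma~\ref{l:loc} applies at every point of $\{\la\in U:s(\la)>t\}$. Countably many of the resulting neighborhoods $B$ cover this set, since $\R^d$ is second countable. Let $N_t$ be the union of the corresponding sets $N$.
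\end{proof}

\begin{thm}\label{t:main}
In Setting $(*)$, assume the transversality condition. Then:
\begin{itemize}
\item[(1)] $\HD(J(G_\la))=\min\{s(\la),2\}$ for $\Leb_d$-almost every $\la\in U$;
\item[(2)] $\Leb_2(J(G_\la))>0$ for $\Leb_d$-almost every $\la\in U$ with $s(\la)>2$;
\item[(3)] if $s(\la_0)>2$, then $\nu_\la$ has a density in $L^2(\Leb_2)$ for $\Leb_d$-almost every $\la$ in a neighborhood of $\la_0$.
\end{itemize}
\end{thm}

\begin{proof}
Lebesgue measure on $U$ is $t$-transversal for every $t\in(0,2]$. So the union of the sets $N_t$ over rational $t\in(0,2]$ is Lebesgue null. Outside this union, Corollary~\ref{c:glob} gives (2) and the inequality $\HD(J(G_\la))\ge\min\{s(\la),2\}$. The reverse inequality follows from Theorem~\ref{t:sumi}(a) and $\HD(\oc)=2$. Part (3) is Lemma~\ref{l:loc} with $t=2$.
\end{proof}

The same sets $N_t$ control the dimension of the exceptional parameters.

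\begin{thm}\label{t:exc}
In Setting $(*)$, assume the strong transversality condition. Let $\emptyset\ne S\subset U$, $\xi\ge0$ and $\tau=\min\{\xi,\sup_Ss\}$. Then the set
\[
E=\{\la\in S:\HD(J(G_\la))<\min\{\xi,s(\la)\}\}
\]
has Hausdorff dimension at most $\max\{\tau+d-2,0\}$.
\end{thm}

\begin{proof}
By Corollary~\ref{c:glob}, $E$ is contained in the union of the sets $N_t$ over rational $t\in(0,\tau)$. It therefore suffices to show that $\HD(N_t)\le\max\{t+d-2,0\}$.

Suppose that $\max\{t+d-2,0\}<u<\HD(N_t)$. Let $\theta$ be the measure on $N_t$ given by Frostman's lemma with exponent $u$. For $r\le1$, strong transversality gives
\[
\theta(Z(x,y,r))\le Kr^{2-d}r^u\le Kr^t .
\]
So $\theta$ is $t$-transversal and $\theta(N_t)=0$, a contradiction.
\end{proof}

\section{Applications and Examples}\label{Examples}

Taking $S=U$ and $\xi=2$ in Theorem~\ref{t:exc}, and using Theorem~\ref{t:sumi}(a), we recover the form of the result that is applied to concrete families in \cite[Section 4]{SU}.

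\begin{cor}
If the strong transversality condition holds and $\sup_Us<2$, then $\HD(J(G_\la))=s(\la)$ outside a set of parameters of Hausdorff dimension less than $d$.
\end{cor}

The next example shows that Theorem~\ref{t:main}(3) is local by nature. The family is transversal and $s(\la_0)>2$, yet $\nu_\la$ is singular on a non-empty open set of parameters with $s(\la)>2$.

\begin{ex}\label{ex}
Let $m=18$, and let $U\subset\R^{54}$ consist of all $\la=(b_j,c_j)_{j=1}^{18}$ with $b_j\in\mathbb C$, $|b_j|<1$ and $0<c_j<1/3$. Put
\[
f_{\la,j}(z)=\frac{z-b_j}{c_j},\qquad c_{\om|n}=c_{\om_1}\cdots c_{\om_n},\qquad P_\la(\om)=\sum_{n\ge0}c_{\om|n}b_{\om_{n+1}},
\]
where $c_{\om|0}=1$. Then $|P_\la|\le3/2$ and
\[
f_{\la,\om_n}\circ\dots\circ f_{\la,\om_1}(z)=P_\la(\sigma^n\om)+\frac{z-P_\la(\om)}{c_{\om|n}} .
\]
Hence $J(\tilde f_\la)$ is the graph of $P_\la$. On this graph $\|\tilde f_\la'\|=c_{\om_1}^{-1}(w\circ\tilde f_\la)/w$, where $w(\om,z)=(1+|z|^2)^{-1}\in[4/13,1]$. It follows that $f_\la\in\Exp(18)$ and that $s(\la)$ solves $\sum_jc_j^{s}=1$. Setting $(*)$ holds for any base point, with $p_\la(\om,z)=P_\la(\om)$.

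If $\om_1=i\ne\om_1'$, then $P_\la(\om)-P_\la(\om')$ is an affine function of $b_i$ whose slope is real and at least $1-\sum_{n\ge1}3^{-n}=1/2$. The spherical and Euclidean distances are comparable on $\{|z|\le3/2\}$. So, with the other coordinates of $\la$ fixed, the inequality $\rho(P_\la(\om),P_\la(\om'))\le r$ confines $b_i$ to a disc of radius $O(r)$. Fubini's theorem gives the transversality condition.

Choose a base point with all $c_j=1/4$, so that $s_0=\log18/\log4>2$. Let $\beta$ be the uniform Bernoulli measure on $\Sigma_{18}$, viewed as a measure on the graph $X$. Since $4^{s_0}=18$, the formula for the derivative shows that $\mu$ is a constant multiple of $w^{s_0}\beta$. In particular $\mu$ is equivalent to $\beta$.

Now take any $\la\in U$ with $c_1<18^{-18}$ and $c_2,\dots,c_{18}>1/4$. Then $\sum_jc_j^2>17/16$, so $s(\la)>2$. On the other hand $\frac1{18}\sum_j\log c_j<-\log18$. By the strong law of large numbers, the compact sets
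\[
\Omega_k=\{\om:c_{\om|n}\le18^{-n}\text{ for all }n\ge k\}
\]
have a union of full $\beta$-measure. For each $n\ge k$, the set $P_\la(\Omega_k)$ is covered by $18^n$ Euclidean discs of radius $\frac32\cdot18^{-n}$, so it has area zero. Thus $\nu_\la$ is singular.
\end{ex}

\section{Remarks}\label{Remarks}

\begin{rem}
The proof in \cite[Lemmas 3.9--3.11 and Theorem 3.12]{SU} partitions $X\times X$ according to the first time at which two orbits separate, and discards the diagonal as a null set. Koebe's distortion theorem is then applied to iterates, to compare both distances and measures. This computation is done once for energies and once for lower densities, and the first version is rerun for the exceptional set. The proof also uses the differentiation theory of measures, the continuity of $\la\mapsto J(G_\la)$, Lebesgue density points, and the continuity of $s$, which is quoted from \cite{SU0}.

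None of these steps occurs above. The series in Proposition~\ref{p:key} corresponds to the sum over separation times, but it arises by iterating a numerical inequality. The only information used about iterates is \eqref{e:exp}, and the estimate is made once for all the conclusions.
\end{rem}

\begin{rem}
There are abstract projection theorems for transversal families of maps on a metric space; see \cite{So,LMS} and \cite[Theorem 6.6.2]{BSS}. They assume a transversality estimate for all pairs of points, scaled by their distance. To apply them here one would first have to construct a dynamical metric on $X$, estimate the dimension of $X$ in it, and extend transversality from pairs with different first symbols to all pairs. Inequality \eqref{e:idea} makes these preparations unnecessary.
\end{rem}

\end{document}
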